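# A Short Proof of the Asymptotic Equivalence of $R$-D NC Standard ESPRIT and $R$-D NC Unitary ESPRIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $R$-dimensional ($R$-D) Standard and Unitary ESPRIT algorithms for strictly non-circular (NC) sources are known to perform identically at high effective signal-to-noise ratio (SNR). The existing proof derives a perturbation expansion for each algorithm and converts one into the other. In this paper, we replace that calculation by an exact one-line identity, which shows that the two least squares solutions are Cayley transforms of each other up to a term quadratic in the residual. Consequently, the frequency estimates differ only by the order of the squared subspace error. The argument covers every $R$, includes the joint eigendecomposition, and uses no noise statistics. We also deduce that the exact mean squared errors (MSEs) agree to leading order. Finally, we give the relation between the two estimates in closed form for a single source.

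## I. Introduction

Estimating the spatial frequencies of superimposed $R$-D exponentials is a basic task in radar, channel sounding, and communications. Standard ESPRIT [2] and its real-valued counterpart Unitary ESPRIT [3] solve it by means of the shift invariance of the array. Versions for strictly non-circular sources were introduced in [4], [5] and extended to general shift-invariant $R$-D arrays by Steinwandt, Roemer, Haardt, and Del Galdo [1]. The main result of [1] is that the two NC algorithms have the same first-order estimation error, and hence the same asymptotic MSE.

The proof in [1] has two parts. The first observes that forward-backward averaging (FBA) leaves the subspace estimate unchanged [1, Theorem 3]. The second and much longer part deals with the real-valued transformation [1, Theorem 4 and Appendix C]. It applies the perturbation framework of [6] to both algorithms, relates their singular value decompositions and eigenvectors, and rewrites one expansion until it matches the other. It is written out for $R=1$, while the joint eigendecomposition is handled by reference to [7]. The result was later extended to spatial smoothing in [8].

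In this paper, we compare the two algorithms directly on the same noisy data. In a common basis of the estimated subspace, their least squares (LS) solutions $\Gamma$ and $\Upsilon$ satisfy
$$
(I-\mathrm j\Upsilon)(I+\Gamma)=2I-2(L^{\mathrm H}L)^{-1}D^{\mathrm H}D,
$$
where $D$ is the LS residual and $L$ is the sum of the two subarray matrices. The equivalence can be read off the diagonal of this identity. Neither the subspace error nor either estimation error has to be expanded in the noise.

Several ingredients are not new. The observation on FBA is that of [1], and the Cayley transform is the basis of Unitary ESPRIT [3]. First-order equivalences between other ESPRIT variants, such as LS and total least squares, go back to [9], [10]. For the joint eigendecomposition, we use two-sided Rayleigh quotients of a linear combination of the matrices, as in [11]. To our knowledge, the identity above and the resulting proof are new.

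The paper is organized as follows. Sections II–IV recall the data model, the preprocessing, and the algorithms. Section V proves the equivalence, Section VI treats a single source, and Section VII concludes. The proof of the equivalence does not depend on the appendices.

*Notation:* Transposition, conjugation, conjugate transposition, and the pseudo inverse are written as $^{\mathrm T}$, $^*$, $^{\mathrm H}$, and $^+$. The spectral norm is $\|\cdot\|$, and $e_i$ is the $i$-th unit vector. The identity $I$, the exchange matrix $\Pi$, and the unitary matrix
$$
Q=\frac1{\sqrt2}\begin{bmatrix}I&\mathrm jI\\ \Pi&-\mathrm j\Pi\end{bmatrix},\qquad \Pi Q^*=Q,
$$
take their sizes from the context.

## II. Data Model

An array of $M$ sensors collects $N$ snapshots of $d$ strictly non-circular sources,
$$
X=A\Psi S_0+W\in\mathbb C^{M\times N}.
$$
Here, $A$ is the steering matrix, the diagonal unitary matrix $\Psi$ holds the rotation phases, $S_0\in\mathbb R^{d\times N}$ holds the symbols, and $W$ is the noise. For each mode $r=1,\ldots,R$, two real selection matrices describe the shift invariance
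$$
\tilde J_1^{(r)}A\,\Phi^{(r)}=\tilde J_2^{(r)}A,\qquad \Phi^{(r)}=\operatorname{diag}\{\mathrm e^{\mathrm j\mu_i^{(r)}}\}_{i=1}^d. \tag{1}
$$
The array need not be centro-symmetric. We omit the index $r$ in statements that hold for each mode separately.

## III. Preprocessing for $R$-D NC ESPRIT-Type Algorithms

In this section, we recall the augmented model and state the assumptions. Both algorithms start from
$$
Y=\begin{bmatrix}X\\ \Pi X^*\end{bmatrix}=BS_0+\tilde W,\qquad
B=\begin{bmatrix}A\Psi\\ \Pi(A\Psi)^*\end{bmatrix},\qquad
\tilde W=\begin{bmatrix}W\\ \Pi W^*\end{bmatrix}.
$$
Multiplying out shows that $Q^{\mathrm H}Y$ and $Q^{\mathrm H}B$ are real. In the row order of $Y$, the augmented selection matrices are
$$
J_1=\operatorname{blkdiag}\{\tilde J_1,\Pi\tilde J_2\Pi\},\qquad
J_2=\operatorname{blkdiag}\{\tilde J_2,\Pi\tilde J_1\Pi\}.
$$
They satisfy
$$
\Pi J_2\Pi=J_1,\qquad J_1B\Phi=J_2B. \tag{2}
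$$
In the second equation, the upper block is (1) multiplied by $\Psi$. The lower block follows by conjugating the upper one and using $\Phi^*=\Phi^{-1}$.

We make two assumptions, both of which the expansions in [1] presuppose.

- **(A1)** The matrix $S_0$ and all matrices $J_1^{(r)}B$ have rank $d$.
- **(A2)** The $d$ vectors $[\mu_i^{(1)},\ldots,\mu_i^{(R)}]$ are distinct, and their entries lie in $(-\pi,\pi)$.

The value $\pi$ is excluded because Unitary ESPRIT estimates $\tan(\mu/2)$. Sources may share a frequency in some of the modes.

## IV. $R$-D NC ESPRIT-Type Algorithms

In this section, we describe the two algorithms of [1] and express them in a common basis.

### A. $R$-D NC Standard ESPRIT

Let $\hat U$ contain the $d$ dominant left singular vectors of $Y$. The algorithm forms
$$
\hat\Gamma=(J_1\hat U)^+J_2\hat U
$$
in each mode. It then computes the joint eigenvalues $\hat\lambda_i^{(r)}$ of these matrices and returns $\hat\mu_{\mathrm S,i}^{(r)}=\arg\hat\lambda_i^{(r)}$.

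### B. $R$-D NC Unitary ESPRIT

Let the real matrix $\hat E$ contain the $d$ dominant left singular vectors of $Q^{\mathrm H}[\,Y,\ \Pi Y^*\Pi\,]Q$. The algorithm forms
$$
\hat\Upsilon=(K_1\hat E)^+K_2\hat E,\qquad K_1=2\operatorname{Re}\{Q^{\mathrm H}J_2Q\},\quad K_2=2\operatorname{Im}\{Q^{\mathrm H}J_2Q\}.
$$
It then computes the joint eigenvalues $\hat\omega_i^{(r)}$ and returns $\hat\mu_{\mathrm U,i}^{(r)}=2\arctan\hat\omega_i^{(r)}$. If $\hat\omega_i^{(r)}$ is complex, its real part is used.

### C. Properties of the Algorithms

Since $\Pi Y^*=Y$, we have
$$
Q^{\mathrm H}[\,Y,\ \Pi Y^*\Pi\,]Q=Q^{\mathrm H}[\,Y,\ Y\Pi\,]Q=[\,\sqrt2\,Q^{\mathrm H}Y,\ 0\,].
$$
Therefore, $\hat U$ and $Q\hat E$ span the same subspace. (A tie between the $d$-th and $(d+1)$-th singular values is impossible for small noise. Otherwise, we resolve it in the same way for both algorithms.)

Let $V=\hat UT_{\mathrm S}=Q\hat ET_{\mathrm U}$ be any basis of this subspace, and set
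$$
F=J_1V,\qquad G=J_2V,\qquad L=F+G.
$$
By (2), the conjugate of $Q^{\mathrm H}J_2Q$ is $Q^{\mathrm H}J_1Q$. Hence,
$$
K_1=Q^{\mathrm H}(J_1+J_2)Q,\qquad K_2=\mathrm jQ^{\mathrm H}(J_1-J_2)Q.
$$
An LS solution is unaffected by a unitary factor on the left, and a change of basis acts on it by similarity. Thus, if $F$ and $L$ have rank $d$,
$$
\Gamma:=T_{\mathrm S}^{-1}\hat\Gamma T_{\mathrm S}=F^+G,\qquad
\Upsilon:=T_{\mathrm U}^{-1}\hat\Upsilon T_{\mathrm U}=\mathrm jL^+(F-G). \tag{3}
$$

Let $\hat P$ be the orthogonal projector onto the common subspace. We measure the subspace error by
$$
\delta=\|\hat PB-B\|.
$$
The truncated singular value decomposition is a best rank-$d$ approximation, so $\|(I-\hat P)Y\|\le\|Y-BS_0\|=\|\tilde W\|$. Together with $B=(Y-\tilde W)S_0^+$, this gives
$$
\delta\le2\|S_0^+\|\,\|\tilde W\|. \tag{4}
$$

Finally, a *joint eigendecomposition* applies one similarity transformation to all $R$ matrices to make them nearly diagonal, and returns their diagonal entries [12]. We only require that the remaining off-diagonal entries are $\mathcal O(\delta)$. This holds for the ordinary eigendecomposition when $R=1$. It also holds for any transformation that minimizes the off-diagonal norm, because (6) below shows that $\mathcal O(\delta)$ is attainable. The two algorithms need not use the same routine.

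## V. Performance of $R$-D NC ESPRIT-Type Algorithms

In this section, we prove the equivalence. All $\mathcal O(\cdot)$ terms in $\delta$ refer to sufficiently small $\delta$. The threshold and the constants depend only on the array, the frequencies, the rotation phases, and the constant in the requirement just stated. They do not depend on $N$, the symbols, or the noise.

### A. Relation Between the Least Squares Solutions

The proof rests on the following result.

**Theorem 1.** *Let $F$ and $L=F+G$ have full column rank, and let $\Gamma=F^+G$, $\Upsilon=\mathrm jL^+(F-G)$, and $D=G-F\Gamma$. Then*
$$
(I-\mathrm j\Upsilon)(I+\Gamma)=2I-2(L^{\mathrm H}L)^{-1}D^{\mathrm H}D. \tag{5}
$$

*Proof:* We have $I-\mathrm j\Upsilon=L^+(L+F-G)=2L^+F$ and $F(I+\Gamma)=L-D$. So the left-hand side equals $2I-2L^+D$. The normal equations $F^{\mathrm H}D=0$ give $L^{\mathrm H}D=D^{\mathrm H}D$. ∎

### B. Effect of the Joint Eigendecomposition

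Next, we show that matrices which are already nearly diagonal keep their diagonal entries up to second order.

**Lemma 1.** *Let $Z^{(r)}=\Lambda^{(r)}+\mathcal O(\delta)$, where the $\Lambda^{(r)}$ are fixed diagonal matrices and the $d$ tuples $(\Lambda_{ii}^{(1)},\ldots,\Lambda_{ii}^{(R)})$ are distinct. If all $T^{-1}Z^{(r)}T$ have off-diagonal entries $\mathcal O(\delta)$, then, after reordering the columns of $T$,*
$$
[T^{-1}Z^{(r)}T]_{ii}=Z^{(r)}_{ii}+\mathcal O(\delta^2)\quad\text{for all } i,r.
$$

*Proof:* Fix $c_1,\ldots,c_R$ such that $\sum_rc_r\Lambda^{(r)}$ has distinct diagonal entries. Then $Z=\sum_rc_rZ^{(r)}$ has well-separated eigenvalues $\tau_i$, with left and right eigenvectors $p_i^{\mathrm T}$ and $q_i$. The quotient $p_i^{\mathrm T}Z^{(r)}q_i/p_i^{\mathrm T}q_i$ does not depend on the basis.

We evaluate it in any basis in which all off-diagonal entries are $\mathcal O(\delta)$. By Gershgorin's theorem, each connected union of $k$ discs, isolated from the other discs, contains $k$ eigenvalues. Hence, the entries of $Z^{(r)}$ are bounded, and $Z_{ii}=\tau_i+\mathcal O(\delta)$ after reordering.

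Scale $p_i$ and $q_i$ so that their largest entry is one. For $k\ne i$, the difference $\tau_i-Z_{kk}$ is bounded away from zero, so the $k$-th eigenvector equation makes the $k$-th entry $\mathcal O(\delta)$. The $i$-th entry is therefore one, and the quotient equals $Z^{(r)}_{ii}+\mathcal O(\delta^2)$. Applying this to the original basis and to the basis $T$ proves the claim. ∎

### C. Asymptotic Equivalence

We can now state the main result.

**Theorem 2.** *Under (A1) and (A2), the estimates can be numbered so that, for all $i$ and $r$,*
$$
\hat\mu_{\mathrm S,i}^{(r)}=\mu_i^{(r)}+\mathcal O(\delta),\qquad
\hat\mu_{\mathrm U,i}^{(r)}=\hat\mu_{\mathrm S,i}^{(r)}+\mathcal O(\delta^2).
$$

*Proof:* Choose $V=\hat PB=B+\mathcal O(\delta)$, which is a basis of the estimated subspace for small $\delta$. Since $T_{\mathrm U}=\hat E^{\mathrm T}Q^{\mathrm H}B$ is real, so is $\Upsilon$.

At $V=B$, equation (2) gives $G=F\Phi$ and $L=F(I+\Phi)$. Both $F$ and $L$ then have rank $d$ by (A1) and (A2). Hence, $\Gamma$, $\Upsilon$, and $D$ are smooth functions of $V$ near $B$, and
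$$
\Gamma=\Phi+\mathcal O(\delta),\qquad \Upsilon=\Omega+\mathcal O(\delta),\qquad D=\mathcal O(\delta), \tag{6}
$$
where $\Omega=\mathrm j(I+\Phi)^{-1}(I-\Phi)=\operatorname{diag}\{\tan(\mu_i/2)\}$. By (3) and Lemma 1, the joint eigenvalues are
$$
\hat\lambda_i=\Gamma_{ii}+\mathcal O(\delta^2),\qquad \hat\omega_i=\Upsilon_{ii}+\mathcal O(\delta^2).
$$
The first claim follows.

Now take the $(i,i)$ entry of (5). By (6), the term containing $D^{\mathrm H}D$ and all products of two off-diagonal entries are $\mathcal O(\delta^2)$. Thus, $(1-\mathrm j\Upsilon_{ii})(1+\Gamma_{ii})=2+\mathcal O(\delta^2)$, that is,
$$
\Gamma_{ii}=\frac{1+\mathrm j\Upsilon_{ii}}{1-\mathrm j\Upsilon_{ii}}+\mathcal O(\delta^2)
=\mathrm e^{2\mathrm j\arctan\Upsilon_{ii}}+\mathcal O(\delta^2).
$$
Taking arguments yields the second claim. ∎

By (4), the two estimates differ by $\mathcal O(\|\tilde W\|^2)$ for every $N$ and every noise realization. Their first-order errors are therefore the same function of the noise, and their first-order MSE expressions coincide for any noise with finite second moments. This is the main result of [1].

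Theorem 2 also applies to the exact MSEs, and to large $N$, where $\|\tilde W\|$ is not small. In the next statement, the estimates may take any values in $[-\pi,\pi]$ when $\delta$ exceeds the threshold of Theorem 2.

**Corollary 1.** *Let $W=\sigma W_0$ and $\rho=N/\sigma^2$. The MSEs of both algorithms are $\mathcal O(1/\rho)$ and differ by $o(1/\rho)$ as $\rho\to\infty$ in each of the following cases.*

1. *$N$, $S_0$, and the distribution of $W_0$ are fixed, and $\mathbb E\|W_0\|^2<\infty$.*
2. *$N$ may vary, $\sigma$ is bounded, and the eigenvalues of $S_0S_0^{\mathrm T}/N$ stay in a compact subset of $(0,\infty)$. The columns of $W_0$ are independent copies of a fixed zero-mean vector with identity covariance, zero pseudo-covariance, and finite eighth moments.*

*Proof:* See Appendix A.

The whiteness assumption in the second case serves only to make $\delta$ small. With colored noise at a fixed SNR, the subspace estimate need not converge to the true subspace.

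As in the analysis of [1], Theorem 2 concerns the joint eigendecomposition. If the frequencies within a mode are distinct, it also covers a separate eigendecomposition in that mode, by Lemma 1 with $R=1$. The description of the algorithms in [1] further mentions the simultaneous Schur decomposition [13]. Appendix B shows that the equivalence is false in general if the estimates are read from the diagonal of that decomposition.

## VI. Single Source Case

For $d=1$, the identity (5) relates the two outputs exactly. Let $\kappa=\|D\|^2/\|L\|^2$. Since $2/(1-\mathrm j\hat\omega)=1+\mathrm e^{\mathrm j\hat\mu_{\mathrm U}}$, we obtain in each mode
$$
\hat\lambda=(1-\kappa)\,\mathrm e^{\mathrm j\hat\mu_{\mathrm U}}-\kappa,
\qquad
\hat\mu_{\mathrm S}-\hat\mu_{\mathrm U}=\kappa\sin\hat\mu_{\mathrm U}+\mathcal O(\kappa^2).
$$
The difference in Theorem 2 is therefore of exact order $\delta^2$ whenever $\mu\neq0$ and the residual is of exact order $\delta$.

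## VII. Conclusion

We have derived the asymptotic equivalence of $R$-D NC Standard ESPRIT and $R$-D NC Unitary ESPRIT from the normal equations. The two algorithms use the same subspace, and their LS solutions obey the Cayley relation up to a term quadratic in the residual. Their estimates thus agree up to the square of the subspace error, whether that error is small because of a high SNR or because of a large sample size.

## Appendix A: Proof of Corollary 1

The estimation errors $\Delta_{\mathrm S}$ and $\Delta_{\mathrm U}$ are bounded by $2\pi$. After enlarging the constants, the bounds of Theorem 2 therefore hold for all $\delta$. Thus, for some constant $C$,
$$
\Delta_{\mathrm S}^2+\Delta_{\mathrm U}^2\le C\delta^2,\qquad |\Delta_{\mathrm U}^2-\Delta_{\mathrm S}^2|\le C\delta^3.
$$
It remains to show that $\mathbb E\,\delta^2=\mathcal O(1/\rho)$ and $\mathbb E\,\delta^3=o(1/\rho)$.

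*Case 1.* By (4), $\delta\le c\,\sigma\|W_0\|$ for a constant $c$, and $\delta\le\|B\|$ always holds. Hence, $\delta^3/\sigma^2$ tends to zero pointwise and is dominated by $c^2\|B\|\|W_0\|^2$. Dominated convergence gives the claim.

*Case 2.* Let $s_n$ and $w_n$ be the columns of $S_0$ and $\tilde W$. Then $YY^{\mathrm H}-N\sigma^2I=BS_0S_0^{\mathrm T}B^{\mathrm H}+\Xi$, where
$$
\Xi=\sum_{n=1}^N\left(Bs_nw_n^{\mathrm H}+w_ns_n^{\mathrm T}B^{\mathrm H}+w_nw_n^{\mathrm H}-\sigma^2I\right).
$$
By Weyl's inequality, corresponding ordered eigenvalues of two Hermitian matrices differ by at most the norm of their difference. So all but the $d$ largest eigenvalues of $YY^{\mathrm H}-N\sigma^2I$ have modulus at most $\|\Xi\|$. Therefore,
$$
\|(I-\hat P)BS_0S_0^{\mathrm T}B^{\mathrm H}\|\le2\|\Xi\|,
$$
which gives $\delta=\mathcal O(\|\Xi\|/N)$.

The real and imaginary parts of each entry of $\Xi$ are sums of independent zero-mean variables $\xi_n$ with $(\mathbb E\,\xi_n^4)^{1/2}=\mathcal O(\sigma^2\|s_n\|^2+\sigma^4)$. Expanding the fourth power yields
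$$
\mathbb E\Big(\sum_n\xi_n\Big)^4\le3\Big(\sum_n(\mathbb E\,\xi_n^4)^{1/2}\Big)^2=\mathcal O(N^2\sigma^4).
$$
Hence, $\mathbb E\,\delta^4=\mathcal O(\rho^{-2})$, and Hölder's inequality gives both bounds. ∎

## Appendix B: A Counterexample for the Simultaneous Schur Decomposition

This decomposition chooses an orthonormal basis of the estimated subspace that minimizes the sum of the squared magnitudes of the entries below the diagonals. Its diagonal entries are one-sided Rayleigh quotients, which can carry an additional first-order error, cf. [11].

Consider the grid $(k,l)\in\{-1,0,1\}^2$ with maximally overlapping subarrays. Take two sources with steering entries $\mathrm j^{k+l}$ and $(-\mathrm j)^{k+l}$, and let $\Psi=S_0=I$. The noise vanishes except in the row of sensor $(0,1)$, which equals $[\mathrm j\epsilon,\mathrm j\epsilon]$ with real $\epsilon$. In both modes,
$$
\Phi=\operatorname{diag}\{\mathrm j,-\mathrm j\},\qquad (J_1B)^{\mathrm H}J_1B=12I,\qquad
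B^{\mathrm H}B=18\begin{bmatrix}1&t\\t&1\end{bmatrix},\quad t=\tfrac19.
$$
Since $N=d$, we may use $V=Y$. Then
$$
\Gamma-\Phi=\tfrac1{12}(J_1B)^{\mathrm H}(J_2\tilde W-J_1\tilde W\Phi)+\mathcal O(\epsilon^2).
$$
Each physical subarray containing the disturbed sensor adds $2\mathrm j\epsilon$ to both off-diagonal entries of the matrix product and nothing to its diagonal. There are two such subarrays in mode 1 and one in mode 2. Using (5) for $\Upsilon$, we find, up to $\mathcal O(\epsilon^2)$,
$$
\Gamma^{(r)}=\mathrm jZ^{(r)},\qquad \Upsilon^{(r)}=Z^{(r)},\qquad
Z^{(r)}=\begin{bmatrix}1&\eta_r\\ \eta_r&-1\end{bmatrix},\quad \eta_1=\frac\epsilon3,\quad \eta_2=\frac\epsilon6.
$$

The minimal cost is $\mathcal O(\epsilon^2)$. So the first basis vector is proportional to $Vv$, where $v=[1,x]^{\mathrm T}$ or $v=[x,1]^{\mathrm T}$ with $x=\mathcal O(\epsilon)$.

In the first case, $Z^{(r)}v=v+(\eta_r-2x)e_2+\mathcal O(\epsilon^2)$. Up to $\mathcal O(\epsilon^2)$, the entry below the diagonal has magnitude $\sqrt{1-t^2}\,|\eta_r-2x|$, and the diagonal entries are $\pm(1+t(\eta_r-2x))$. Minimizing the cost gives $2x=\epsilon/4+o(\epsilon)$. The diagonal entries in mode 1 are thus $\pm(1+\xi)+o(\epsilon)$ with $\xi=\epsilon/108$. In the second case, the same calculation gives $\xi=-\epsilon/108$.

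In either case, NC Standard ESPRIT returns $\pm\pi/2+o(\epsilon)$ in mode 1, whereas NC Unitary ESPRIT returns $\pm(\pi/2+\xi)+o(\epsilon)$. The first-order errors differ, and so do the leading MSE terms if $\epsilon$ has a random sign.
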